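# Short Proofs for Regular Languages in Unary DynFO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barloy, Tschirbs, Vortmeier and Zeume showed that $\exists^*\forall^*$ update formulas with unary auxiliary relations can maintain every regular language. They also determined algebraically which regular languages can be maintained by quantifier-free and by positive $\exists^*$-formulas.

We give short proofs of all three theorems. The first follows from one identity about lists of automaton states, and the lower bounds of the other two follow from one pumping argument. The same identity shows that $\exists^*$-formulas already maintain every regular language. This answers a question of those authors and refutes their conjecture.

## 1 Introduction

In the framework of Patnaik and Immerman [9], a word changes one position at a time, and logical formulas update auxiliary relations that record whether it belongs to a fixed language. Regular languages need few resources. Hesse [7] maintains them with first-order formulas and unary relations, and Gelade, Marquardt and Schwentick [5] with quantifier-free formulas and binary relations.

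Barloy, Tschirbs, Vortmeier and Zeume [1] study both restrictions together. Write $\mathsf{UDyn}\mathcal C$ for the class of languages maintainable with unary auxiliary relations and update formulas from $\mathcal C$. Their first theorem concerns $\exists^*\forall^*$-formulas.

**Theorem 1** ([1]). *The class $\mathsf{UDyn}\Sigma_2$ contains every regular language.*

The proof in [1] evaluates an infix by finding its $\mathcal R$-class and its $\mathcal L$-class, and then applying Green's lemma inside their intersection. Section 3 needs no semigroup theory. It stores at each position the states of an automaton, ordered by the age of the oldest run that reaches them. A run can only move towards the front of this list, and a single identity gives the list after a change.

The other two theorems concern quantifier-free and positive $\exists^*$-formulas.

**Theorem 2** ([1]). *The regular languages in $\mathsf{UDynProp}$ are exactly those whose syntactic monoid is a group.*

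**Theorem 3** ([1]). *The regular languages in $\mathsf{UDyn}\Sigma_1^+$ are exactly those whose ordered syntactic monoid lies in $\mathbf J^+*\mathbf G$.*

In [1], each lower bound is proved for one language. It is then transferred using closure under quotients and inverse morphisms, division of monoids, and a variety theorem. Sections 4 and 5 pump an idempotent of the given language directly, so no transfer is needed.

Finally, [1] asks which regular languages can be maintained by arbitrary $\exists^*$-formulas, and conjectures that the complement of $\Sigma^*aa\Sigma^*$ cannot. Section 6, which is not needed for Theorems 1–3, settles this.

**Theorem 4.** *The class $\mathsf{UDyn}\Sigma_1$ contains every regular language.*

Theorems 1 and 4 are proved from the definitions. Theorems 2 and 3 use Higman's lemma, and Theorem 3 also uses Pin and Weil's description of $\mathbf J^+*\mathbf G$. Both results are used as black boxes in [1] as well.

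**Earlier ideas.** The plan of evaluating infixes from unary data is Hesse's. According to [1], on whose account of his thesis we rely, his proof works with the execution graph of an automaton and also yields Theorem 1. Ordering states by age is a classical device, akin to latest appearance records [6]. For a fixed word, covering all runs by a few tracks with boundedly many switches is the idea behind the tapes of Bojańczyk and Parys [3]; see [2, 4] for related uses of factorization forests. What we add is the update identity of Lemma 5 and its consequences.

The lower bound combines the substructure argument of [5], its positive variant from [1], and Higman's lemma as used in [11, 1]. The upper bounds in Sections 4 and 5 are those of [1], written out directly.

## 2 Preliminaries

### 2.1 Dynamic descriptive complexity

The model is that of [1]. An input $w=w_1\cdots w_n$, with $w_j\in\Sigma\cup\{\epsilon\}$, is a structure on $\{1,\dots,n\}$ with the order $\le$ and a unary relation $W_a$ for each $a\in\Sigma$. The change $\mathrm{set}_\sigma(i)$ replaces $w_i$ by $\sigma\in\Sigma\cup\{\epsilon\}$. Primes denote values after a change. For $i<j$, put
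$$w(i,j)=w_{i+1}\cdots w_{j-1}.$$

A *program* has finitely many auxiliary unary relations and bits. They are initialized by first-order formulas on the input with $\epsilon$ at every position. For each $\sigma$, each of them has an update formula. This formula takes the changed position as a parameter and is evaluated on the new input and the old auxiliary data. The program *maintains* $L$ if a designated answer bit always tells whether $w\in L$.

The classes $\mathsf{Prop}$, $\Sigma_1$ and $\Sigma_2$ consist of the quantifier-free, $\exists^*$- and $\exists^*\forall^*$-formulas. The class $\Sigma_1^+$ consists of the $\Sigma_1$-formulas that negate only order atoms. Up to equivalence, $\Sigma_1^+$, $\Sigma_1$ and $\Sigma_2$ are closed under $\wedge$, $\vee$ and $\exists$.

Unless stated otherwise, a value from a fixed finite set is stored using one relation for each possible value. Every condition on the values at a fixed number of given positions is then expressed by a positive quantifier-free formula, which lists the admissible combinations.

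### 2.2 Monoids

For a regular language $L$, write $u\preceq v$ if $xuy\in L$ implies $xvy\in L$ for all words $x,y$. Identifying words that are related in both directions gives the finite *syntactic monoid* of $L$. With the order induced by $\preceq$, it is the *ordered syntactic monoid*.

An element $e$ is *idempotent* if $e^2=e$. Every element of a finite monoid has an idempotent positive power. Hence a finite monoid whose only idempotent is $1$ is a group.

## 3 The regular languages of $\mathsf{UDyn}\Sigma_2$

Fix a complete deterministic automaton for $L$ with state set $Q$, and let $k=|Q|$. Write $q\cdot v$ for the state reached from $q$ by the word $v$. Words act on sequences of states entry by entry. A comma denotes concatenation of sequences, $A[r]$ is the $r$-th entry of $A$, and $\mathrm{red}$ deletes all but the first occurrence of each state.

Fix an enumeration $\ell_0$ of $Q$ that begins with the initial state. The *list* of a word $u=a_1\cdots a_m$ is
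$$\ell(u)=\mathrm{red}(\ell_0\cdot a_1\cdots a_m,\ \ \ell_0\cdot a_2\cdots a_m,\ \ \dots,\ \ \ell_0\cdot a_m,\ \ \ell_0).$$
In words: start runs from all states at all times, and record where they end, oldest first. The list enumerates $Q$, and $u\in L$ exactly when its first entry is accepting.

The program stores only the lists before and after each position:
$$A_j=\ell(w_1\cdots w_{j-1}),\qquad B_j=\ell(w_1\cdots w_j).$$
The first lemma says how a list reacts when a prefix is replaced.

**Lemma 5.** *For all words $u,u',v$,*
$$\ell(u'v)=\mathrm{red}\big(\ell(u')\cdot v,\ \ell(uv)\big).$$
*In particular:*

- (a) *$\ell(u\sigma)$ is determined by $\ell(u)$ and $\sigma\in\Sigma\cup\{\epsilon\}$;*
- (b) *$\ell(uv)$ begins with $\mathrm{red}(\ell(u)\cdot v)$.*

The second lemma says that the lists suffice to evaluate infixes.

**Lemma 6.** *For each map $f:Q\to Q$ there is a $\Sigma_2$-formula $\psi_f(i,j)$ which, for $i<j$, holds exactly when $w(i,j)$ acts as $f$. It uses only the stored lists and the letters strictly between $i$ and $j$.*

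We deduce the theorem first.

**Proof of Theorem 1.** Initially all lists equal $\ell_0$. Consider a change $\mathrm{set}_\sigma(i)$. By Lemma 5(a), each $B'_j$ is determined by $A'_j$ and $w'_j$. For $j\le i$ we have $A'_j=A_j$, so these positions have quantifier-free updates. For $j>i$, Lemma 5 gives
$$A'_j=\mathrm{red}\big(B'_i\cdot w(i,j),\ A_j\big).\tag{1}$$
The update at such a position is therefore a disjunction, over all $f$, of $\psi_f(i,j)$ conjoined with a quantifier-free formula. The formula $\psi_f(i,j)$ remains correct on the new input and the old lists, because it does not read the letter at $i$.

The new answer bit is
$$\exists j\,\big(\forall h\ (h\le j)\ \wedge\ B'_j[1]\text{ is accepting}\big).$$
Substituting the update formulas for $B'_j$, which occur positively, gives a $\Sigma_2$-formula. ∎

**Proof of Lemma 5.** Let $\tilde\ell(u)$ be the sequence that defines $\ell(u)$, before reduction. Then $\tilde\ell(uv)=(\tilde\ell(u)\cdot v,\ t)$, where $t$ comes from the proper suffixes of $v$ and does not depend on $u$. The sequences $\tilde\ell(u)\cdot v$ and $\tilde\ell(u')\cdot v$ have the same set of entries, namely $Q\cdot v$. Hence
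$$\ell(u'v)=\mathrm{red}\big(\tilde\ell(u')\cdot v,\ t\big)=\mathrm{red}\big(\tilde\ell(u')\cdot v,\ \tilde\ell(u)\cdot v,\ t\big)=\mathrm{red}\big(\tilde\ell(u')\cdot v,\ \tilde\ell(uv)\big).$$
Replacing $\tilde\ell$ by $\ell$ in the last expression removes only repeated entries, which proves the identity. Both (a) and (b) follow from its special case $\ell(uv)=\mathrm{red}(\ell(u)\cdot v,\ \ell(v))$. ∎

**Proof of Lemma 6.** For a position $h$, define $c_h:\{1,\dots,k\}\to\{1,\dots,k\}$ by
$$A_h[r]\cdot w_h=B_h[c_h(r)].$$
The condition $c_h(r)=s$ is quantifier-free, and Lemma 5(b) gives $c_h(r)\le r$. Since $B_h=A_{h+1}$, the word $w(i,j)$ sends $B_i[r]$ to $A_j[s]$ exactly when applying $c_{i+1},\dots,c_{j-1}$ in turn takes $r$ to $s$.

We express this by a formula $\theta_{r,s}$, by induction on $r-s\ge0$. Either the index never decreases, or there is a last position at which it does:
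$$\begin{aligned}
\theta_{r,r}(i,j)&=\forall h\,\big(i<h<j\to c_h(r)=r\big),\\
\theta_{r,s}(i,j)&=\exists h\,\Big(i<h<j\wedge\bigvee_{s<t\le r}\big(\theta_{r,t}(i,h)\wedge c_h(t)=s\wedge\theta_{s,s}(h,j)\big)\Big)\qquad(s<r).
\end{aligned}$$
These formulas are in $\Sigma_2$, and so is
$$\psi_f(i,j)=\bigwedge_{r\le k}\ \bigvee_{s\le r}\big(\theta_{r,s}(i,j)\wedge f(B_i[r])=A_j[s]\big).\qquad∎$$

## 4 The regular languages of $\mathsf{UDynProp}$

### 4.1 Maintaining products in a group

**Lemma 7.** *Let $\gamma$ be a morphism from $\Sigma^*$ to a finite group. The values*
$$P_j=\gamma(w_1\cdots w_{j-1}),\qquad S_j=\gamma(w_{j+1}\cdots w_n),\qquad T=\gamma(w)$$
*can be maintained by positive quantifier-free formulas.*

**Proof.** Initially all values are $1$. After $\mathrm{set}_\sigma(i)$,
$$T'=P_i\,\gamma(\sigma)\,S_i,\qquad P'_j=T'T^{-1}P_j\quad(j>i),\qquad S'_j=S_jT^{-1}T'\quad(j<i).$$
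The last two equations hold because the suffix product $P_j^{-1}T$ is unchanged for $j>i$, and the prefix product $TS_j^{-1}$ is unchanged for $j<i$. All other values stay the same. ∎

### 4.2 A lower bound from idempotents

The next lemma serves both characterizations. It uses Higman's lemma [8]: *in every infinite sequence of words over a finite alphabet, some word is a subsequence of a later one.*

**Lemma 8.** *Let $L$ be regular, and let $e$ be an idempotent of its ordered syntactic monoid.*

- (a) *If $L\in\mathsf{UDyn}\Sigma_1^+$, then $1\le e$.*
- (b) *If $L\in\mathsf{UDynProp}$, then $1=e$.*

**Proof.** Fix a program for $L$ of the stated kind. A *configuration* is an input together with its auxiliary data. Call a strictly increasing map $\pi$ between two configurations a *homomorphism* if it preserves all true unary atoms and bits. Call it an *embedding* if it also preserves the false ones.

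Homomorphisms preserve the truth of $\Sigma_1^+$-formulas, since witnesses can be mapped along $\pi$. Embeddings preserve the truth and falsity of quantifier-free formulas. Suppose we apply $\mathrm{set}_\sigma(i)$ to the first configuration and $\mathrm{set}_\sigma(\pi(i))$ to the second. It follows that a homomorphism remains a homomorphism in case (a), and an embedding remains an embedding in case (b).

Let $u$ be a word representing $e$. We may assume that $u$ is nonempty. Fix words $x,y$. For $m\ge1$, let $C_m$ be a configuration reached by writing $xu^my$ on a domain of exactly that length. Colour each of its $m$ copies of $u$ by the following data: the auxiliary data on that copy, the auxiliary data on $x$ and $y$, and the bits. The set of possible colours is finite and independent of $m$.

By Higman's lemma, there are $m<m'$ such that the colour sequence of $C_m$ is a subsequence of that of $C_{m'}$. This gives an embedding of $C_m$ into $C_{m'}$ that maps $x$ to $x$, $y$ to $y$, and copies of $u$ to copies of $u$.

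Now set all positions of the $m$ copies in $C_m$ to $\epsilon$, and make the corresponding changes in $C_{m'}$. The inputs become $xy$ and $xu^{m'-m}y$. Since $e$ is idempotent, the second lies in $L$ exactly when $xuy$ does. Comparing the answer bits gives $xy\in L\Rightarrow xuy\in L$ in case (a), and $xy\in L\Leftrightarrow xuy\in L$ in case (b). As $x,y$ were arbitrary, the lemma follows. ∎

**Proof of Theorem 2.** If the syntactic monoid is a group, apply Lemma 7 to the syntactic morphism and read the answer from $T'$. Conversely, if $L\in\mathsf{UDynProp}$, then $1$ is the only idempotent by Lemma 8(b), so the syntactic monoid is a group. ∎

## 5 The regular languages of $\mathsf{UDyn}\Sigma_1^+$

### 5.1 The class $\mathbf J^+*\mathbf G$

An *ordered monoid* is a monoid with a partial order compatible with its product. Let $J$ be a finite ordered monoid whose identity is its least element. We write $J$ additively, with identity $0$, without assuming commutativity. Let a finite group $G$ act on $J$ from the left by order-preserving automorphisms. The *semidirect product* $J*G$ is the set $J\times G$ with the product
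$$(x,g)(y,h)=(x+g\cdot y,\ gh).$$
It is ordered componentwise, where $G$ is ordered by equality.

The class $\mathbf J^+*\mathbf G$ consists of the images of submonoids of such products under surjective order-preserving morphisms.

**Theorem 9** (Pin and Weil [10, Theorem 4.11], stated there with the opposite order convention). *A finite ordered monoid lies in $\mathbf J^+*\mathbf G$ if and only if $1\le e$ for each of its idempotents $e$.*

### 5.2 Maintaining languages in $\mathbf J^+*\mathbf G$

**Lemma 10.** *If the ordered syntactic monoid of $L$ lies in $\mathbf J^+*\mathbf G$, then $L\in\mathsf{UDyn}\Sigma_1^+$.*

**Proof.** Let the ordered syntactic monoid be the image of a submonoid $N$ of $J*G$. Choosing a preimage $(x_a,\gamma(a))\in N$ for the class of each letter $a$ defines morphisms $\varphi:\Sigma^*\to N$ and $\gamma:\Sigma^*\to G$. The elements of $N$ that map to classes of words in $L$ form an upward closed subset of $N$. Its upward closure $U$ in $J*G$ therefore satisfies $L=\varphi^{-1}(U)$.

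Maintain the values of Lemma 7 for $\gamma$. Then
$$\varphi(w)=(z_1+\dots+z_n,\ T),$$
where $z_j=P_j\cdot x_{w_j}$ if $w_j\in\Sigma$, and $z_j=0$ otherwise.

As $0$ is least, every subsequence of the summands has sum at most the total. Also, the partial sums are nondecreasing, so fewer than $|J|$ summands change the partial sum. These summands alone give the total.

Hence $w\in L$ if and only if there are positions $j_1<\dots<j_d$ carrying letters of $\Sigma$, with $0\le d<|J|$, such that
$$(z_{j_1}+\dots+z_{j_d},\ T)\in U.$$
This is a $\Sigma_1^+$-condition on the letters, the $P_j$ and $T$. Substituting the positive quantifier-free formulas for $P'_j$ and $T'$ gives the update of the answer bit. ∎

**Proof of Theorem 3.** Lemma 10 gives one direction. Lemma 8(a) and Theorem 9 give the other. ∎

## 6 The regular languages of $\mathsf{UDyn}\Sigma_1$

We return to the notation of Section 3 and remove the universal quantifiers. With slightly more stored data, an update needs to know only one number about the infix.

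The *kernel* of a word $v$ is the equivalence relation $\ker v=\{(p,q):p\cdot v=q\cdot v\}$. The *rank* of $v$ is $|Q\cdot v|$, which is the number of classes of its kernel. Extending a word to the right can only enlarge its kernel. So
$$K_j=\{\ker w(j,h): j<h\le n+1\}$$
is a chain under inclusion, and its members have distinct numbers of classes. Let $F_j:Q\to Q$ be the action of $w(j,n+1)$. The *label* of position $j$ is $\lambda_j=(A_j,B_j,K_j,F_j)$.

**Lemma 11.** *After $\mathrm{set}_\sigma(i)$, the label $\lambda'_j$ is determined by $\sigma$, $w'_j$, $\lambda_i$, $\lambda_j$, the relative order of $i$ and $j$, and, if $i\neq j$, the rank of the infix strictly between them.*

**Proof.** First, the action of that infix is determined by these data. Suppose $i<j$; otherwise exchange the two positions. If $w(i,j)$ has rank $r$, its kernel is the unique member of $K_i$ with $r$ classes. Order these classes by their first appearance in $B_i$. By Lemma 5(b), the infix sends the $t$-th class to $A_j[t]$.

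The lists $A'_j$ and $B'_j$ are now obtained as in the proof of Theorem 1, using (1). For $j\ge i$, both $K_j$ and $F_j$ are unchanged. For $j<i$ and $v=w(j,i)$, we have $F'_j(q)=F_i(q\cdot v\sigma)$ and
$$K'_j=\{\kappa\in K_j:\kappa\subseteq\ker v\}\ \cup\ \big\{\{(p,q):(p\cdot v\sigma,\ q\cdot v\sigma)\in\kappa\}:\kappa\in K_i\big\}.$$
The first set consists of the kernels of $w'(j,h)$ for $h\le i$, because every old kernel with $h>i$ contains $\ker v$. The second consists of the kernels of $w'(j,h)=v\sigma\,w(i,h)$ for $h>i$. ∎

**Lemma 12.** *For $1\le r\le k$ there is a $\Sigma_1$-formula $\rho_r(i,j)$ which, for $i<j$, holds exactly when $w(i,j)$ has rank at most $r$. It uses only the lists and letters strictly between $i$ and $j$.*

**Proof.** Let $d_h(s)$ be the number of distinct states obtained by applying $w_h$ to the first $s$ entries of $A_h$. It is nondecreasing in $s$ and definable without quantifiers. For $i<h$, Lemma 5(b) shows that the states in $Q\cdot w(i,h)$ form an initial segment of $A_h$. So if $w(i,h)$ has rank $s$, then $w(i,h+1)$ has rank $d_h(s)$.

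Let $\rho_k$ be true. For $r<k$, define by downward induction
$$\rho_r(i,j)=\exists h\,\Big(i<h<j\wedge\bigvee_{r<s\le k}\big(\rho_s(i,h)\wedge d_h(s)\le r\big)\Big).$$
If this formula holds, then $w(i,h+1)$ has rank at most $r$, and hence so does $w(i,j)$. Conversely, suppose $w(i,j)$ has rank at most $r$. Take the least $h>i$ such that $w(i,h+1)$ has rank at most $r$, and let $s$ be the rank of $w(i,h)$. Then $h<j$ and $s>r$, and these values satisfy the formula. ∎

Finding the exact rank would require negating some $\rho_r$. The program instead stores the truth values of these formulas and negates them when it next reads them. This extends the flag used in [1, Section 2.1] for $\Sigma^*aa\Sigma^*$.

**Proof of Theorem 4.** At each position $j$, store:

- a number $r_j\in\{1,\dots,k\}$, using the relations $Z_r=\{j:r_j\le r\}$;
- a table $\tau_j$ mapping $\{1,\dots,k\}$ to labels, using one relation for each possible table.

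The invariant is $\lambda_j=\tau_j(r_j)$. Initially $r_j=k$, and $\tau_j$ is constant with value $(\ell_0,\ell_0,\{\ker\epsilon\},\mathrm{id})$. Labels can be read by quantifier-free formulas with negation. Substituting these into $\rho_r$ keeps it in $\Sigma_1$.

Consider $\mathrm{set}_\sigma(i)$. The relation $Z_k$ stays full. For $r<k$, update $Z_r$ by
$$\big(i<j\wedge\rho_r(i,j)\big)\ \vee\ \big(j<i\wedge\rho_r(j,i)\big).$$
This formula does not read the changed letter. By Lemma 12, $r'_j$ is the rank of the infix between $i$ and $j$, and $r'_i=k$.

Let $\tau'_j(r)$ be the label that Lemma 11 gives if this rank is $r$, or a fixed default label if that combination of data cannot occur. The table depends only on $\sigma$, $w'_j$, $\lambda_i$, $\lambda_j$ and the order of $i$ and $j$. Its update is therefore quantifier-free, and $\lambda'_j=\tau'_j(r'_j)$.

Finally, the new word lies in $L$ exactly when $F_i(A_i[1]\cdot\sigma)$ is accepting. This condition is quantifier-free as well. ∎

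## 7 Conclusion

With unary auxiliary relations, the regular languages maintained by quantifier-free, positive existential and existential formulas are, respectively, the group languages, the languages of $\mathbf J^+*\mathbf G$, and all regular languages. The only deep result used above is Theorem 9, in one direction of Theorem 3.

**Open question.** Can a semidirect product $J*G$ recognizing a regular language be constructed directly from a $\mathsf{UDyn}\Sigma_1^+$ program for it, without Theorem 9?
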